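\documentclass[12pt,tightenlines,eqsecnum,aps,amsmath,amssymb,nofootinbib,prd]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cP}{{\cal P}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Restricting Fourth Order Gravity via the Relics of its Massive Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The early universe is used to bound both coefficients of the correction $\beta R^2-\alpha R_{\mu\nu}R^{\mu\nu}$ to Einstein gravity. It is shown that the ordinary adiabatic curvature perturbation excites the massive spin-$2$ ghost at linear order, and the amplitude is found exactly. The ghost survives as dust of negative energy, with a density proportional to the curvature power spectrum. We adopt the history used by Nelson, in which inflation at $H=10^{22}\,{\rm sec}^{-1}$ is followed at once by the radiation era, and extrapolate the measured spectrum to small scales. This gives $\alpha\lesssim2\times10^{37}$, which is $27$ orders of magnitude stronger than his constraint and $21$ stronger than laboratory tests. A non-linear estimate for the background gives $3\beta-\alpha\lesssim5\times10^{29}$, an improvement of $11$ orders of magnitude. Weaker bounds are given for gradual reheating.
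\end{abstract}

\maketitle

\section{Introduction}

General Relativity (GR) has passed every experimental test, but these tests take place at curvatures far below the Planck scale, and so they say little about terms in the action that are quadratic in the curvature. Up to a total divergence, the general action with such terms is~\cite{Stelle}
\be\label{action}
{\cal S}=\int\dd^4x\sqrt{-g}\left[\frac{M^2}{2}R+\beta R^2-\alpha R_{\mu\nu}R^{\mu\nu}\right]+{\cal S}_{\rm matter}~.
\ee
Here $M=2.435\times10^{18}\,{\rm GeV}$, $\hbar=c=1$, the signature is $(-+++)$, de Sitter space has $R>0$ and matter is minimally coupled. The coefficients $\alpha$ and $\beta$ are those of~\cite{Nelson}. In terms of the Weyl tensor, the gravitational Lagrangian is
\be\label{masses}
\frac{M^2}{2}\left[R+\frac{R^2}{6m_0^2}-\frac{C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}}{2m_2^2}\right],\qquad
3\beta-\alpha=\frac{M^2}{4m_0^2}~,\quad \alpha=\frac{M^2}{2m_2^2}~.
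\ee
Besides the graviton there is a scalar of mass $m_0$ (the scalaron) and a spin-$2$ ghost of mass $m_2$. We take both squared masses to be positive, since flat space is otherwise unstable. The field equations are treated classically, with the massive modes retained.

The best direct constraint comes from torsion balances, which limit the range of a Yukawa force of gravitational strength to $38.6\,\mu{\rm m}$~\cite{Lee}. This gives $m_2\gtrsim5\,{\rm meV}$, or $\alpha\lesssim10^{59}$, and a similar bound on $3\beta-\alpha$. Compact binaries reach masses of about $10^{-11}\,{\rm eV}$~\cite{Gupta,Exorcising}, and the growth of structure reaches much smaller ones~\cite{Sutton}.

One can do better by assuming a history for the early universe. Nelson~\cite{Nelson} took inflation to have the Hubble rate
\be\label{Hi}
H_{\rm i}=10^{22}\,{\rm sec}^{-1}\simeq6.6\,{\rm MeV}
\ee
and to be followed by the radiation era. By asking that the corrections to the background and tensor equations be small, he estimated
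\be\label{old}
|\alpha-3\beta|\ll6.7\times10^{40}~,\qquad\alpha\ll10^{65}~.
\ee
He left the scalar perturbations open. They have since been studied in detail during inflation~\cite{Deruelle,DeFelice23,Palomares,DeFelice26}.

The work closest to ours is that of Ivanov and Tokareva~\cite{IT}, to whom the idea of a relic bound on the ghost is due. They argued that a ghost with $m_2\ll H_{\rm i}$ and $m_2\lesssim10\,{\rm MeV}$, that is $\alpha\gtrsim3\times10^{40}$, overcloses the universe. Their source is the vacuum fluctuation of the ghost itself. Its power is proportional to $H_{\rm i}^2/M^2$, which is below $10^{-41}$ for (\ref{Hi}). The source that we identify is the curvature perturbation, whose power is near $10^{-9}$, and it operates also for $m_2>H_{\rm i}$.

For the scalaron, Faulkner {\it et al.}~\cite{Faulkner} pointed out the analogue of the moduli problem. It gives a mass bound higher than ours if one assumes an initial displacement of order $M$. Heavy fields are in fact displaced much less, by an amount that depends on how inflation ends~\cite{Linde,Nakayama}, and we derive a lower bound on the displacement. Far stronger statements are possible if the scalaron itself drives inflation and the ghost is quantised as a purely virtual particle~\cite{Anselmi}. That is a different setting from the one considered here.

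Section~\ref{sec:BG} treats the background. In Section~\ref{sec:scalar} we derive the equations for scalar perturbations, and in Section~\ref{sec:solve} we follow them from inflation through the radiation era. The constraints are obtained in Section~\ref{sec:con} and we conclude in Section~\ref{sec:conc}. The two longer estimates are proved in the appendices.

\section{Background Evolution}\label{sec:BG}

The Weyl term does not affect a spatially flat Friedmann--Robertson--Walker universe. With $R=6\dot H+12H^2$, the time-time and trace equations are
\begin{align}
3H^2+\frac1{m_0^2}\left(H\dot R+H^2R-\frac{R^2}{12}\right)&=\frac{\rho}{M^2}\equiv3H_E^2~,\label{fried}\\
\ddot R+3H\dot R+m_0^2R&=m_0^2\,\frac{\rho-3P}{M^2}~.\label{trace}
\end{align}
Thus $H_E$ is the expansion rate that GR would assign to the same matter. For $\rho>0$, (\ref{fried}) forbids $H=0$, so an expanding universe continues to expand.

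As is well known~\cite{Barrow}, the de Sitter and radiation solutions of GR solve these equations for every $m_0$.\footnote{In conformal time the bracket in (\ref{fried}) is $3(2\cH\cH''-\cH'^2-3\cH^4)/a^4$, with $\cH=a'/a$. The Friedmann equation of~\cite{Nelson} has an extra term proportional to $\cH^2\cH'$, which accounts for the corrections to these two solutions found there.} Neither era alone can therefore yield a bound such as the first of (\ref{old}). A bound does follow from the passage between them.

\subsection{The end of de Sitter expansion}

Let the universe be on the de Sitter solution until $t=0$, with $H=H_E=H_{\rm i}$, $R=R_{\rm i}=12H_{\rm i}^2$ and $\dot R=0$. Let the radiation era begin at $t=\Delta t$, with scale factor $a_{\rm r}$. In between we allow any matter with $-\rho\le P\le\rho/3$. Then $\rho$ does not increase, and the source in (\ref{trace}) lies between $0$ and $m_0^2R_{\rm i}$.

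Suppose that $m_0\Delta t\le1$. Let $y$ solve the homogeneous version of (\ref{trace}), with the actual $H(t)$ and with $y(0)=1$, $\dot y(0)=0$. The ratio $\ell=-\dot y/y$ obeys $\dot\ell=\ell^2+m_0^2-3H\ell$. Hence $0\le\ell\le m_0\tan m_0t$, and $y\ge\cos m_0t>0$.

Since $y$ has no zero, Sturm's separation theorem shows that the retarded Green function is non-negative on $[0,\Delta t]$. The two extreme sources give the solutions $R_{\rm i}y$ and $R_{\rm i}$. Therefore
\be\label{Rbound}
R_{\rm i}\cos1\le R\le R_{\rm i}~,\qquad H,\,H_E\le H_{\rm i}\qquad(0\le t\le\Delta t)~,
\ee
where the bound on $H$ follows from $\dot H\le2(H_{\rm i}^2-H^2)$.

\subsection{Radiation era}

We measure the departure from the radiation solution of GR by
\be
r=X^2+Y^2~,\qquad X=\frac{H-H_E}{\sqrt{HH_E}}~,\qquad Y=\frac{R}{6m_0\sqrt{HH_E}}~.
\ee
For $r\ll1$ and $H\ll m_0$, $r$ is the ratio of the scalaron energy density, $M^2(R^2+\dot R^2/m_0^2)/12m_0^2$, to that of the radiation. Using (\ref{fried}) and $\dot H_E=-2HH_E$ one finds, without approximation,
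\be\label{XY}
\dot X=\omega Y~,\qquad\dot Y=HY-\omega X~,\qquad\omega=\frac{m_0}{2}\left(1+\frac{H_E}{H}\right).
\ee
It follows that $\dot r=2HY^2\ge0$, so the departure never decreases. By (\ref{Rbound}) its initial value obeys
\be\label{rinit}
r(a_{\rm r})\ge4\cos^2(1)\,H_{\rm i}^2/m_0^2>1.16\,H_{\rm i}^2/m_0^2~.
\ee
We show in Appendix~A that, as long as $r\le1/10$,
\be\label{rgrow}
r(a)\ge\frac1{10}\,r(a_{\rm r})\,\frac{a}{a_{\rm r}}~.
\ee
This gives our first result. {\it If $m_0\Delta t\le1$, and $r\le1/10$ at a scale factor $a$ in the radiation era, then}
\be\label{m0}
m_0^2\ge H_{\rm i}^2\,\frac{a}{a_{\rm r}}~.
\ee
The first of (\ref{old}) amounts to $m_0\gg H_{\rm i}$, so the gain is the expansion factor $a/a_{\rm r}$.

\section{Scalar mode perturbations}\label{sec:scalar}

The background depends only on $3\beta-\alpha$, and to bound $\alpha$ we need perturbations. We use the conformally related metric $(1+R/3m_0^2)g_{\mu\nu}$. The Weyl term and the radiation fluid are unchanged by this transformation, and the scalaron becomes an ordinary scalar field. From now on its background energy is taken to be negligible, as a standard radiation era requires. Its stress tensor is then of second order and drops out.

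In Newtonian gauge,
\be
\dd s^2=a^2\left[-(1+2\Phi)\dd\eta^2+(1-2\Psi)\dd{\bf x}^2\right],\qquad W\equiv\Phi+\Psi~,
\ee
the Weyl term is $-(M^2/3m_2^2)\int\dd^4x\,(\nabla^2W)^2$ at second order~\cite{Deruelle,IT}. Varying $\Phi$ shows that it acts on a Fourier mode as an energy density $2M^2k^4W/3m_2^2a^4$. Its effective stress tensor is traceless and conserved. This fixes the momentum potential to be $2M^2k^2W'/3m_2^2a^4$ and the anisotropic stress potential to be $M^2(W''+k^2W/3)/m_2^2a^4$, where a prime is $\partial_\eta$. For matter with velocity $\nabla v$ and no anisotropic stress, the field equations are therefore
\begin{align}
k^2\Psi+3\cH(\Psi'+\cH\Phi)+\frac{k^4W}{3m_2^2a^2}&=-\frac{a^2\delta\rho}{2M^2}~,\label{e00}\\
\Psi'+\cH\Phi+\frac{k^2W'}{3m_2^2a^2}&=-\frac{a^2(\rho+P)v}{2M^2}~,\label{e0i}\\
W''+\frac{k^2}{3}W&=m_2^2a^2(\Psi-\Phi)~.\label{eij}
\end{align}
In the radiation era the trace equation is $\delta R=0$, or
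\be\label{etr}
\Psi''+\cH(\Phi'+3\Psi')+\frac{k^2}{3}(2\Psi-\Phi)=0~.
\ee

Write the radiation solution as $a=m_2a_*^2\eta$, so that $H=m_2$ at $a=a_*$, and define
\be
x=\frac{a}{a_*}=\sqrt{\frac{m_2}{H}}~,\qquad p=\frac{k}{a_*m_2}~,\qquad q=\frac{p^2}{3}~,\qquad u=\frac x2(\Psi-\Phi)~.
\ee
A mode is outside the horizon when $px<1$. From here on a prime denotes $\dd/\dd x$. Equation (\ref{etr}) becomes $(x\Psi)''+p^2x\Psi+W'-qxW=0$. Substituting $x\Psi=u+xW/2$ and using (\ref{eij}), we reduce the system to
\be\label{system}
u''+(p^2+x^2)u=-2W'~,\qquad W''+qW=2xu~.
\ee

For $p>0$ there are four formal solutions at large $x$,
\be\label{asym}
\begin{aligned}
&\text{sound:}&W&\simeq x^{-2}e^{\pm i\sqrt q\,x}~,&u&\simeq-2W'/x^2~,\\
&\text{ghost:}&u&\simeq x^{3/2}e^{\pm i\theta}~,&W&\simeq-2u/x~,
\end{aligned}
\ee
with $\theta=(x^2+p^2\ln x)/2$. The coefficients of (\ref{system}) are polynomial, so these are the asymptotic forms of a basis of true solutions~\cite{Wasow}. The first pair are the acoustic modes of GR. The second pair oscillate with frequency $m_2$ in cosmic time.

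We also need the energy of the ghost once $m_2\gg H,\,k/a$. In a local inertial frame it is a homogeneous traceless perturbation $h_{ij}$, with Lagrangian $M^2(\dot h_{ij}^2-\ddot h_{ij}^2/m_2^2)/8$. On a solution with $\ddot h_{ij}=-m_2^2h_{ij}$, the conserved energy density is $-M^2(\dot h_{ij}^2+m_2^2h_{ij}^2)/8$.

The electric part of the Weyl tensor is $E_{ij}=-\ddot h_{ij}/4$. The energy thus has the gauge invariant form $\rho_g=-4M^2\langle E_{ij}^2\rangle/m_2^2$, where the average is over an oscillation. A scalar mode has $E_{ij}^2=k^4W^2/6a^4$, and the radiation has $\rho=3M^2m_2^2/x^4$. Each mode therefore contributes
\be\label{energy}
\rho_g/\rho=-\tfrac29\,p^4\langle W^2\rangle~.
\ee

\section{Scalar Perturbations Through the Cosmological Eras}\label{sec:solve}

\subsection{Inflation}

In the de Sitter limit the inflaton fluctuation decouples from the metric~\cite{IT}. This mode has $\Phi=\Psi=0$ and carries the usual curvature perturbation $\zeta=-H\delta\phi/\dot\phi$, with power spectrum $\cP_\zeta$. The corrections are proportional to the slow roll parameter $H_{\rm i}^2/8\pi^2M^2\cP_\zeta$, which is about $10^{-34}$ for (\ref{Hi}). We omit the ghost's own fluctuations. They are independent of $\zeta$, so in the classical theory they can only add to $|\rho_g|$.

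Suppose first that the transition to radiation is prompt, meaning that $\Delta t\ll H_{\rm i}^{-1},m_2^{-1}$. It takes place at $x_{\rm r}=(m_2/H_{\rm i})^{1/2}$. The momentum density stays bounded, so (\ref{e0i}) and (\ref{eij}) show that $\Psi$, $W$ and $W'$ are continuous.

Inflation ends with a local delay $\zeta/H_{\rm i}$. The radiation therefore starts with $\delta\rho/\rho=4\zeta$ and $v=\zeta/\cH$. Both (\ref{e00}) and (\ref{e0i}) then give $\partial_\eta\Psi=-2\cH\zeta$, and the initial data for (\ref{system}) are
\be\label{data}
u=W=W'=0~,\qquad u'=-2\zeta\qquad\text{at }x=x_{\rm r}~.
\ee

The origin of the effect can now be seen. In GR, $W$ moves from $0$ to $-4\zeta/3$ outside the horizon when inflation ends. Here (\ref{eij}) gives $W$ a response time $m_2^{-1}$, so it lags behind the GR value and then oscillates about it.

\subsection{Radiation era}

To extract the amplitude of this oscillation, consider the adjoint system
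\be\label{adjoint}
U''+(p^2+x^2)U=2xV'~,\qquad V''+qV=2U~.
\ee
Direct differentiation shows that
\be
{\cal C}=Uu'-U'u+V'W'+qVW
\ee
is constant. In Appendix~B we construct the solution of (\ref{adjoint}) that has $U\simeq x^{-5/2}e^{i\theta}$, $V=O(x^{-9/2})$ and $V'=O(x^{-7/2})$ at large $x$. With $\mu=(5-ip^2)/2$, it is the convergent series
\be\label{U}
U(x;p)=\frac{e^{ix^2/2}}{\Gamma(\mu)}\sum_{n=0}^\infty\frac{(i/2)^n\,c_n\,j_{\mu+2n}(x)}{\prod_{l=0}^{n-1}(\mu+2l+1)}~,\qquad
j_\sigma(x)=\int_0^\infty t^{\sigma-1}e^{-it^2/2-xt}\,\dd t~.
\ee
The coefficients are fixed by $c_0=1$, $e_{-1}=0$ and
\be\label{rec}
\begin{aligned}
(n+\mu/2)\,e_n&=2c_n-iq\,e_{n-1}&&(n\ge0)~,\\
2n\,c_n&=(2n-5+\mu)\,c_{n-1}-(1+iq)\,e_{n-1}+2iq\,e_{n-2}&&(n\ge1)~.
\end{aligned}
\ee

At $x_{\rm r}$ the data (\ref{data}) give ${\cal C}=-2\zeta U(x_{\rm r};p)$. At large $x$, (\ref{asym}) shows that only the ghost part of $Uu'-U'u$ survives. For real $\zeta$ we therefore have $u\simeq x^{3/2}\,{\rm Im}(\bar{\cal C}e^{i\theta})$ and $\langle W^2\rangle\simeq2x|{\cal C}|^2$. Summing (\ref{energy}) over any bounded range of modes, we obtain at late times
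\be\label{relic}
\frac{\rho_g}{\rho}=-\frac{16}{9}\,x\int\frac{\dd p}{p}\;p^4\,|U(x_{\rm r};p)|^2\,\cP_\zeta~.
\ee
The ghost thus behaves as dust of negative energy, and all modes contribute with the same sign.

To exclude a whole range of masses we must know that $U$ is never accidentally small. We prove in Appendix~B that, for all $p\le1$,
\be\label{L}
|U(x;p)|\ge L(x)\equiv\begin{cases}
0.11~,&0<x\le0.1~,\\
0.003~,&0.1<x<3~,\\
(1-8/x^2)\,x^{-5/2}~,&x\ge3~.
\end{cases}
\ee
We keep only the modes with $p\le\min(1,1/x_{\rm r})$, all of which are outside the horizon when inflation ends. This gives our main result. {\it If the transition is prompt and $\cP_\zeta\ge\cP_0$ on these scales, then for every $m_2$ the late time energy of the ghost obeys}
\be\label{main}
-\frac{\rho_g}{\rho}\ge\frac49\,\cP_0\,D(x_{\rm r})\,\frac{a}{a_{\rm r}}~,\qquad D(x)\equiv x\,\min(1,x^{-4})\,L(x)^2~.
\ee

\subsection{Gradual reheating}\label{sec:gradual}

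A light ghost does not need a prompt transition. Let a stage of decelerated expansion lie between inflation and the radiation era, which now begins at $H=H_{\rm r}\gg m_2$. Modes with $p\le1$ are far outside the horizon during this stage, and we treat them at leading order in the gradient expansion.

For the adiabatic mode $\zeta=\cH v-\Psi$ is conserved~\cite{IT}, and the Euler equation is $\partial_\eta v+\cH v+\Phi=0$. Together these give $\partial_\eta v=-\zeta-W$. Integrating this with (\ref{eij}) shows that $\Psi=O(\zeta)$, $W'=O(x_{\rm r}^3\zeta)$ and $W=O(x_{\rm r}^4\zeta)$ at $x_{\rm r}=(m_2/H_{\rm r})^{1/2}$. In the radiation era the same relations give $(x\Psi)'=-2\zeta-W$.

The data (\ref{data}) are thus reproduced up to $O(x_{\rm r}\zeta)$. Since $|U|\ge0.11$ for small $x_{\rm r}$, the bound (\ref{main}) holds up to relative corrections of order $(m_2/H_{\rm r})^{1/2}$.

\section{Constraining the coefficients}\label{sec:con}

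We take the Hubble rate (\ref{Hi}), a prompt transition and a standard radiation era with no later release of entropy. With $g_*=106.75$ the initial temperature is $T_{\rm r}=6.8\times10^7\,{\rm GeV}$. As usual, later changes in $g_*$ are included through the conservation of entropy.

Consider first the scalaron. Nucleosynthesis requires $r\le1/10$ at $T=1\,{\rm MeV}$, since the scalaron would otherwise rival the radiation by the time deuterium forms. At this temperature $a/a_{\rm r}\ge6.8\times10^{10}$, and (\ref{m0}) gives $m_0\gtrsim\min(1.7\,{\rm TeV},\,1/\Delta t)$. Equivalently,
\be\label{bound0}
3\beta-\alpha\lesssim\max\left\{5\times10^{29},\ 3.4\times10^{40}\,(H_{\rm i}\Delta t)^2\right\}.
\ee
The first entry applies for $\Delta t\lesssim4\times10^{-6}H_{\rm i}^{-1}$. Scalaron decay is irrelevant here, since $M^2/m_0^3>700\,{\rm sec}$ throughout the excluded range.

For the ghost we need $\cP_\zeta$ on scales that have not been observed. The measured spectrum has amplitude $2.1\times10^{-9}$ and index $0.965$~\cite{Planck}. Extrapolating it over the $38$ e-folds to the end of inflation gives $\cP_\zeta\ge\cP_0=5\times10^{-10}$.

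The ratio of $\rho_g$ to the entropy density $s$ is conserved, and initially $\rho/s=3T_{\rm r}/4$. The observed dark matter has $\rho_{\rm DM}/s=0.44\,{\rm eV}$~\cite{Planck}. Hence (\ref{main}) becomes
\be
\frac{|\rho_g|}{\rho_{\rm DM}}\ge\frac{\cP_0T_{\rm r}}{1.32\,{\rm eV}}\,D(x_{\rm r})\ge
\begin{cases}
8\,(m_2/5\,{\rm meV})^{1/2}~,&m_2\le10^{-2}H_{\rm i}~,\\
8~,&10^{-2}H_{\rm i}<m_2<9H_{\rm i}~,\\
2.5\times10^7\left(1-\frac{8H_{\rm i}}{m_2}\right)^2\left(\frac{H_{\rm i}}{m_2}\right)^4,&m_2\ge9H_{\rm i}~.
\end{cases}
\ee
We require $|\rho_g|<\rho_{\rm DM}$. A larger value could be hidden only by cancelling it against a second overabundant relic of positive energy.

The right hand side exceeds one for every mass between the laboratory limit and $65H_{\rm i}$. In this range the time scale $M^2/m_2^3$ for exchanging energy with matter exceeds $10^{13}\,{\rm sec}$, so the ghost is still present at matter-radiation equality. We conclude that
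\be\label{bound2}
m_2\gtrsim0.4\,{\rm GeV}~,\qquad\alpha\lesssim2\times10^{37}~.
\ee
This bound on $\alpha$ scales approximately as $\cP_0^{-1/2}$. The excluded range stays connected to the laboratory limit provided that $\cP_0\gtrsim7\times10^{-11}$.

In the lightest of the three ranges, the product $T_{\rm r}x_{\rm r}$ is just the temperature at which $H=m_2$. The abundance there is independent of the scale of inflation. By Section~\ref{sec:gradual} it is also independent of the details of reheating. Restricting to $x_{\rm r}\le10^{-2}$, where the corrections are small, we find for gradual reheating
\be\label{boundgrad}
m_2\gtrsim10^{-4}H_{\rm r}~,\qquad\alpha\lesssim7\times10^{48}\left(\frac{6.8\times10^7\,{\rm GeV}}{T_{\rm r}}\right)^4 .
\ee
This improves on the laboratory whenever $T_{\rm r}\gtrsim2\times10^5\,{\rm GeV}$. We claim it only for $m_2\lesssim1\,{\rm GeV}$, where the interactions of the ghost can be neglected.

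\section{Conclusions}\label{sec:conc}

The de Sitter and radiation solutions of GR are exact in fourth order gravity, but a rapid passage from one to the other excites both massive modes. The scalaron is excited by the fall in the background curvature. The ghost is excited by the adiabatic perturbation, with the abundance given by (\ref{U}) and (\ref{relic}). Both then grow relative to the radiation, which is why their relics constrain the theory so much more strongly than the size of the corrections during inflation does.

For the history of~\cite{Nelson}, with an instantaneous transition, we have found
\be
\alpha\lesssim2\times10^{37}~,\qquad3\beta-\alpha\lesssim5\times10^{29}~,
\ee
and hence $\beta\lesssim10^{37}$. These replace the values $10^{65}$ and $6.7\times10^{40}$ of (\ref{old}), while the laboratory limits are near $10^{59}$.

Like (\ref{old}), and unlike the laboratory limits, these numbers depend on the assumed history. For slower reheating they weaken to (\ref{bound0}) and (\ref{boundgrad}), and the bound on $\alpha$ relies on the extrapolated spectrum. The bounds also require that (\ref{action}) be valid at the frequencies $m_0$ and $m_2$. They do not apply to a mode that is removed by order reduction or by a prescription such as that of~\cite{Anselmi}.

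\appendix

\section{Growth of the departure from GR}

Here we prove (\ref{rgrow}). Since $r$ does not decrease, $r\le1/10$ holds on the whole interval from $a_{\rm r}$ to $a$. Define
\be
N=\ln\frac a{a_{\rm r}}~,\qquad h=\frac H{H_E}~,\qquad\kappa=\frac H\omega=\frac{2H_E}{m_0}\frac{h^2}{1+h}~,\qquad Q=r-\kappa XY~.
\ee
From $X^2=h+1/h-2\le1/10$ we have $h<1.38$. From (\ref{rinit}) we have $H_{\rm i}/m_0<0.3$. Since $H_E\le H_{\rm i}e^{-2N}$, it follows that $\kappa\le e^{-2N}/2$, and so $3r/4\le Q\le5r/4\le1/8$.

Using $\dd\ln h/\dd N=R/6H^2$ and (\ref{XY}), we find
\be
\frac{\dd\kappa}{\dd N}=-2\kappa+\gamma Y~,\qquad
\frac{\dd Q}{\dd N}=Q+2\kappa XY-\gamma XY^2~,\qquad
\gamma=\frac{2\sqrt h\,(2+h)}{(1+h)^2}\le2~.
\ee
Now $|XY|\le r/2$ and $|X|Y^2\le2r^{3/2}/3\sqrt3$, so that
\be
\frac{\dd\ln Q}{\dd N}\ge1-1.2\sqrt Q-\frac23e^{-2N}~.
\ee
Dividing by $1-1.2\sqrt Q\ge0.575$ gives
\be
\frac{\dd}{\dd N}\ln\frac{Q}{(1-1.2\sqrt Q)^2}\ge1-1.16\,e^{-2N}~.
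\ee
Integration yields $Q\ge(0.575)^2e^{-0.58}Q(a_{\rm r})e^N\ge0.18\,Q(a_{\rm r})e^N$. Converting back to $r$ costs a factor $3/5$, which proves (\ref{rgrow}).

\section{The adjoint solution}

\subsection*{Construction}

The kernel $K=z^{-1/2}e^{ix^2/2z}$ satisfies
\be
\partial_x^2K=-2i\partial_zK~,\qquad x\partial_xK=-2z\partial_zK-K~,\qquad x^2K=2iz^2\partial_zK+izK~.
\ee
Set $U=\int KF\,\dd z$ and $V=i\int KG\,\dd z$. The contour runs from $z=0$ to $z=1$ along the semicircle $z=1/(1+i\tau)$, $\tau\ge0$. For $x>0$ the kernel vanishes exponentially at $z=0$. If $F$ and $G$ vanish at $z=1$ there are no boundary terms, and integration by parts shows that (\ref{adjoint}) holds provided
\be\label{FG}
\partial_zG=\tfrac{iq}2G-F~,\qquad(1-z^2)\,\partial_zF=\tfrac12(3iq-z)F+(1+iqz)G~.
\ee

Put $\xi=(1-z)/2$. The Frobenius series
\be
F=\xi^{\mu/2-1}\sum_nc_n\xi^n~,\qquad G=\xi^{\mu/2}\sum_ne_n\xi^n
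\ee
vanish at $z=1$, and they solve (\ref{FG}) when (\ref{rec}) holds. They converge for $|\xi|<1$, while $|\xi|\le1/2$ on the contour. We may therefore integrate term by term, using
\be
\int K\,(1-z)^{b-1}\dd z=e^{ix^2/2}\,(2i)^b\,\frac{\Gamma(b)}{\Gamma(2b)}\,j_{2b}(x)~.
\ee
Both sides equal $e^{ix^2/2}\Gamma(b)$ times the Tricomi function with arguments $(b,\frac12,-\frac i2x^2)$, by Eqs.~13.4.4, 12.7.14 and 12.5.1 of~\cite{DLMF}. Up to a constant factor the result is (\ref{U}). The behaviour of $U$, $V$ and their derivatives at large $x$ follows from Watson's lemma at $z=1$, and $j_\mu\simeq\Gamma(\mu)x^{-\mu}$ fixes the normalisation.

To prove (\ref{L}) we show that the first term of (\ref{U}) dominates, and then bound it from below. From now on $p\le1$, so that $q\le1/3$, $|{\rm Im}\,\mu|\le1/2$, $|\mu|<2.55$ and $|\mu(\mu+1)|<9.02$.

\subsection*{Ratios of the integrals}

For $\sigma=\mu+n$ let $\lambda_\sigma=j_{\sigma+1}/j_\sigma$ and $\delta_\sigma=-\arg\sigma$. The angles $\delta_\sigma$ lie in $[0,\pi/4)$ and do not increase with $n$. Integration by parts gives $\sigma j_\sigma=xj_{\sigma+1}+ij_{\sigma+2}$, or
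\be\label{cf}
\lambda_\sigma=\frac{\sigma}{x+i\lambda_{\sigma+1}}~.
\ee
We claim that $j_\sigma\ne0$ and
\be\label{sector}
-\pi/2-\delta_\sigma\le\arg\lambda_\sigma\le0~.
\ee
Rotating the contour gives
\be\label{rot}
j_\sigma=e^{-i\pi\sigma/4}\int_0^\infty t^{\sigma-1}\exp\left(-t^2/2-e^{-i\pi/4}xt\right)\dd t~.
\ee
At fixed $x$ the saddle point near $t=\sqrt n$ yields $\lambda_\sigma/\sqrt n\to e^{-i\pi/4}$, so the claim holds for large $n$. If it holds for $\sigma+1$, then $i\lambda_{\sigma+1}$ has argument in $[-\delta_{\sigma+1},\pi/2]$. The same is true of $x+i\lambda_{\sigma+1}$, which is therefore non-zero. Equation (\ref{cf}) then gives the claim for $\sigma$, and downward induction completes its proof.

In particular ${\rm Re}(i\lambda_{\sigma+1})\ge0$. The denominator of (\ref{cf}) thus has modulus at least $\max(x,|\lambda_{\sigma+1}|)$, and
\be\label{ratios}
|\lambda_\sigma|\le|\sigma|/x~,\qquad|\lambda_\sigma\lambda_{\sigma+1}|\le|\sigma|~.
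\ee

\subsection*{Dominance of the first term}

The triangle inequality in (\ref{rec}), with $|1+iq|<1.055$, gives in turn
\be
|e_0|\le1.6~,\qquad|c_1|\le1.2~,\qquad|e_1|\le1.31~,\qquad|c_2|\le1.1~.
\ee
By induction, $|c_n|\le1.1$ and $|e_n|\le1.31$ for all $n\ge2$. Indeed $|e_n|\le(2.2+0.44)/3.25$ for $n\ge2$, while for $n\ge3$
\be
2n|c_n|\le1.1\,(2n-2.4)+1.73\times1.31<2.2\,n~.
\ee

The modulus of the $n$th term of (\ref{U}), relative to the first term, is $2^{-n}|c_n|w_n$, where
\be
w_n=\prod_{l=0}^{n-1}\frac{|\lambda_{\mu+2l}\lambda_{\mu+2l+1}|}{|\mu+2l+1|}~.
\ee
By (\ref{ratios}) each factor is at most $|\mu+2l|/|\mu+2l+1|<1$. Hence $w_1\le0.722$, $w_2\le0.592$ and $w_n\le0.513$ for $n\ge3$, so that
\be
\sum_{n\ge1}2^{-n}|c_n|w_n\le\frac{1.2\times0.722}{2}+\frac{1.1\,(0.592+0.513)}{4}<\frac34~.
\ee
The factor with $l=0$ is also at most $|\mu|/x^2$, so the same sum is at most $3.06/x^2$. With $J\equiv|j_\mu/\Gamma(\mu)|$ we have shown that
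\be\label{UJ}
|U|\ge J\,\max\left(\frac14\,,\ 1-\frac{3.06}{x^2}\right).
\ee

\subsection*{The first term}

Since $j_\mu'=-j_{\mu+1}$, (\ref{cf}) gives $[\ln(x^\mu j_\mu)]'=i\lambda_\mu\lambda_{\mu+1}/x$. By (\ref{ratios}) its modulus is at most $9.02/x^3$. Integrating from infinity,
\be\label{Jlarge}
J(x)\ge x^{-5/2}e^{-4.51/x^2}~.
\ee
With (\ref{UJ}) this proves the third line of (\ref{L}).

The bound (\ref{Jlarge}) also gives $J(2)\ge0.057$, and $J\ge0.038$ for $2\le x\le3$. From (\ref{sector}) and (\ref{ratios}),
\be
(\ln J)'=-{\rm Re}\,\lambda_\mu\le|\lambda_\mu|\sin\delta_\mu\le\frac1{2x}~.
\ee
Thus $J(x)\ge J(2)\sqrt{x/2}>0.012$ for $0.1\le x\le2$, which proves the second line.

For the first line we use (\ref{rot}), whose prefactor has modulus at least $e^{-\pi/8}$. At $x=0$ the integral is $2^{\mu/2-1}\Gamma(\mu/2)$. The product formula for the gamma function, with $\sum_{n\ge0}(n+5/4)^{-2}<1.2$, bounds its modulus from below by $2^{1/4}\Gamma(5/4)e^{-1.2/32}>1.03$. The $x$ derivative of the integral has modulus at most $2^{3/4}\Gamma(7/4)<1.55$. Since $|\Gamma(\mu)|\le\Gamma(5/2)<1.33$,
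\be
J(x)\ge e^{-\pi/8}\,\frac{1.03-1.55\,x}{1.33}>0.44\qquad(x\le0.1)~.
\ee
With (\ref{UJ}) this completes the proof of (\ref{L}).

\end{document}
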